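# The PBW theorem for Rota–Baxter Lie algebras via a free product decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Gubarev–Kolesnikov PBW theorem for the universal enveloping Rota–Baxter Lie algebra $U_{RB}(L)$, over any field and for any weight. The universal property alone shows that $U_{RB}(L)$ is the free product of $L$ and the image of the operator. The result then follows from the classical PBW theorem. The proof uses no Gröbner–Shirshov bases, no Lyndon–Shirshov words and no induction on the number of operators. We also correct a point about the filtration in the original statement.

## 1. Introduction

Fix a field $\Bbbk$ and a scalar $\lambda\in\Bbbk$. A Lie algebra with a linear operator $R$ is an *RB-algebra* (a Rota–Baxter Lie algebra of weight $\lambda$) if
$$[Ra,Rb]=R\big([Ra,b]+[a,Rb]+\lambda[a,b]\big).$$
It is an *RA-algebra* if $[Ra,Rb]=0$. In either class, a *morphism* is a Lie homomorphism commuting with the operators.

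The *envelope* of a Lie algebra $L$ in one of these classes is an algebra $(A,R)$ of the class with a universal Lie homomorphism $i\colon L\to A$. That is, every Lie homomorphism from $L$ to an algebra of the class equals $\sigma i$ for a unique morphism $\sigma$. The envelope exists because the class is defined by identities, and it is generated by $i(L)$ under the bracket and $R$. The two envelopes are denoted by $U_{RB}(L)$ and $U_{RA}(L)$.

Suppose a Lie algebra $G$ is generated by two subalgebras $L$ and $M$, and let $d\in\{0,1\}$. In a Lie monomial with entries from $L$ and $M$, give each entry from $L$ degree $d$ and each entry from $M$ degree $1$. Let $F_nG$ be the span of the monomials of total degree at most $n$, and put
$$\operatorname{gr}_dG=\bigoplus_{n\ge0}F_nG/F_{n-1}G,\qquad F_{-1}G=0.$$
For an envelope $A$ we use the generating subalgebras $i(L)$ and $R(A)$.

Write $V^\circ$ for the vector space $V$ with the zero bracket, and $*$ for the free product (coproduct) of Lie algebras.

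**Theorem 1 (Gubarev–Kolesnikov).** *For every Lie algebra $L$ there are isomorphisms of Lie algebras*

* **(a)** $\operatorname{gr}_0U_{RB}(L)\cong U_{RA}(L)$;
* **(b)** $\operatorname{gr}_1U_{RB}(L)\cong U_{RA}(L^\circ)\cong\operatorname{gr}_1U_{RA}(L)$.

### The formulation

The main result of [3] is that $U_{RB}(L)$ has a natural filtration with $\operatorname{gr}U_{RB}(L)\cong U_{RA}(L)$ as Lie algebras. This is (a).

The filtration written down for Theorem 4 in the arXiv version of [3] is, however, the one with $d=1$. For that filtration, the comparison of leading terms made there gives (b), and $L^\circ$ cannot in general be replaced by $L$. Indeed, suppose $L$ contains $x,y$ with $[x,y]=y\ne0$. Then so does $U_{RA}(L)$. But $\operatorname{gr}_1U_{RB}(L)$ is graded in positive degrees, so there $[x,y]=y$ forces $y=0$, as one sees from the lowest component of $y$. We therefore prove both (a) and (b), by one argument.

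### Previous proofs

The proof in [3] constructs a Lyndon–Shirshov basis of the free Lie algebra with an operator. It then establishes a Composition–Diamond lemma for such algebras, builds a system of relations by induction on the number of operators, and checks its compositions.

For free Rota–Baxter Lie algebras, which is the case of free $L$, there are two other approaches.

* Gubarev [2] defines a product on a space of partially commutative Lyndon–Shirshov words and verifies the Jacobi identity by nested inductions.
* Qiu and Chen [8] use a Composition–Diamond lemma for Lie $\Omega$-algebras. Zhang, Gao and Guo [11] extend this method to further operator identities.

All these proofs obtain the structure of the algebra from a normal form for nested operator expressions.

### What is new

We prove directly that $A=U_{RB}(L)$ satisfies $A=L*R(A)$ and that $R$ is injective on it (Lemma 1). This takes a few lines and replaces the whole normal form theory. To my knowledge, this argument and the resulting proof of Theorem 1 are new.

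The argument is modelled on Lambek's lemma that the structure map of an initial algebra is invertible [6]. For associative and commutative algebras, the corresponding decomposition can be seen in the explicit constructions of [1] and [4]. For RA-algebras it is implicit in [3, §2]. Our second step, Lemma 2, concerns ordinary free products and is essentially due to Shirshov [10]. We include a proof.

Sections 2–4 contain the entire proof of Theorem 1. The only theorem they quote is the classical PBW theorem: *over any field, the nondecreasing words in a totally ordered basis of a Lie algebra $G$ form a basis of its associative envelope $U(G)$.* In particular, $G\subset U(G)$.

Sections 5 and 6 are complements. They recover the monomial basis of [3] and the associative, commutative and Nijenhuis versions stated there.

## 2. The envelope is a free product

We treat both classes at once. For a Lie algebra with any linear operator $R$, put
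$$\{a,b\}_R=\begin{cases}[Ra,b]+[a,Rb]+\lambda[a,b]&\text{in the RB case},\\ 0&\text{in the RA case}.\end{cases}$$
The defining identity of the class is then
$$[Ra,Rb]=R\{a,b\}_R.\tag{1}$$

If $(A,R)$ satisfies (1), then $\{\ ,\ \}_R$ is a Lie bracket on $A$. This is trivial in the RA case and well known in the RB case [9]. To check it, work in the Lie algebra $A\otimes\Bbbk[\varepsilon]/(\varepsilon^2-\lambda\varepsilon)$. There
$$[Ra+\varepsilon a,\;Rb+\varepsilon b]=R\{a,b\}_R+\varepsilon\{a,b\}_R,$$
so the injective map $a\mapsto Ra+\varepsilon a$ identifies $(A,\{\ ,\ \}_R)$ with a Lie subalgebra.

Write $A_R$ for the space $A$ with this bracket. By (1), the map $R\colon A_R\to A$ is a Lie homomorphism.

**Lemma 1.** *Let $(A,R)$ be $U_{RB}(L)$ or $U_{RA}(L)$. The Lie homomorphism*
$$\pi\colon L*A_R\to A$$
*that equals $i$ on $L$ and $R$ on $A_R$ is an isomorphism.*

*Proof.* Let $G=L*A_R$, with canonical maps $\iota\colon L\to G$ and $j\colon A_R\to G$. Thus $\pi\iota=i$ and $\pi j=R$. Since $A_R=A$ as a vector space, we can define a linear operator
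$$P=j\pi\colon G\to G.$$
We have $\pi P=R\pi$, and therefore $\pi\{f,g\}_P=\{\pi f,\pi g\}_R$ for all $f,g\in G$. Since $j$ is a Lie homomorphism,
$$[Pf,Pg]=[j\pi f,j\pi g]=j\{\pi f,\pi g\}_R=j\pi\{f,g\}_P=P\{f,g\}_P.$$
So $(G,P)$ satisfies (1), and $\pi$ is a morphism.

The universal property of $A$ gives a morphism $\sigma\colon(A,R)\to(G,P)$ with $\sigma i=\iota$. The morphism $\pi\sigma$ satisfies $\pi\sigma i=i$, so $\pi\sigma=\mathrm{id}_A$ by uniqueness. In the other direction,
$$\sigma\pi\iota=\sigma i=\iota,\qquad \sigma\pi j=\sigma R=P\sigma=j\pi\sigma=j.$$
The Lie homomorphism $\sigma\pi$ thus fixes both free factors, so $\sigma\pi=\mathrm{id}_G$. ∎

The canonical homomorphism $L*M\to L\oplus M$ shows that the two factors of a free product embed in it and intersect in zero. Lemma 1 therefore gives, for either envelope,
$$i\text{ and }R\text{ are injective},\qquad i(L)\cap R(A)=0.\tag{2}$$

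## 3. The graded algebra of a free product

Put $L_0=L$ and $L_1=L^\circ$.

Let $L$ and $M$ be Lie algebras with totally ordered bases $X$ and $Y$. Call a word in $X\sqcup Y$ *reduced* if it has no two adjacent letters $zz'$ that lie both in $X$ or both in $Y$ and satisfy $z>z'$. Then
$$\text{the reduced words form a basis of }U(L*M).\tag{3}$$

Indeed, by the universal properties, $U(L*M)$ is the coproduct of the unital algebras $U(L)=\Bbbk\oplus I$ and $U(M)=\Bbbk\oplus J$, where $I$ and $J$ are the augmentation ideals. This coproduct is the sum of the alternating tensor products
$$\Bbbk\oplus I\oplus J\oplus(I\otimes J)\oplus(J\otimes I)\oplus(I\otimes J\otimes I)\oplus\cdots.$$
Its product is concatenation, with adjacent factors from the same ideal multiplied together. Inserting the PBW bases of $I$ and $J$ gives (3).

**Lemma 2.** *For all Lie algebras $L,M$ and $d\in\{0,1\}$, there is a canonical isomorphism $L_d*M^\circ\cong\operatorname{gr}_d(L*M)$.*

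*Proof.* Put $G=L*M$ and $H=L_d*M^\circ$. Send each element of $L$ to its class in $F_dG/F_{d-1}G$, and each element of $M$ to its class in $F_1G/F_0G$. The classes from $M$ commute because $[M,M]\subset F_1G$. When $d=1$, the classes from $L$ commute for the same reason. We obtain a Lie homomorphism
$$\alpha\colon H\to\operatorname{gr}_dG.$$
It is surjective, since these classes generate $\operatorname{gr}_dG$ by the definition of the filtration.

To prove injectivity, let $F_nU(G)$ be the span of the words in $X\sqcup Y$ of degree at most $n$. Sorting a block of letters from $X$, or from $Y$, by the relations $zz'=z'z+[z,z']$ does not raise the degree. Hence $F_nU(G)$ is spanned by the reduced words of degree at most $n$. By (3), the classes of the reduced words form a basis of $\operatorname{gr}U(G)$.

The inclusion $G\subset U(G)$ respects the filtrations, so we have Lie homomorphisms
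$$H\xrightarrow{\ \alpha\ }\operatorname{gr}_dG\longrightarrow\operatorname{gr}U(G).$$
Their composite extends to an algebra homomorphism $\beta\colon U(H)\to\operatorname{gr}U(G)$, which sends each reduced word to its class. By (3) for $H$, the map $\beta$ takes a basis to a basis and is therefore injective. Since $H\subset U(H)$, the map $\alpha$ is injective too. ∎

## 4. Proof of Theorem 1

If $L=0$, all the algebras vanish, so assume $L\ne0$. Let $A$ be either envelope of $L$, and let $B=U_{RA}(L_d)$. Lemmas 1 and 2 give
$$\operatorname{gr}_dA\cong L_d*A^\circ,\qquad B\cong L_d*B^\circ.\tag{4}$$
It remains to see that $A$ and $B$ are isomorphic as vector spaces.

Put $\kappa=\max(\dim L,\aleph_0)$. The space $A$ is spanned by finite expressions in a basis of $L$, so $\dim A\le\kappa$. By (2), it contains a copy of $L$, and its operator $R$ is injective but not surjective. So $A$ is infinite-dimensional and $\dim A=\kappa$. The same argument gives $\dim B=\kappa$.

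Thus $A^\circ\cong B^\circ$, and (4) yields $\operatorname{gr}_dA\cong U_{RA}(L_d)$. Taking $d=0$ gives (a). Taking $d=1$, with both choices of $A$, gives (b). ∎

## 5. Complement: the common monomial basis

The isomorphisms (4) are canonical. The only choice made in Section 4 was a linear bijection $A\to B$. We now make that choice explicit by recovering the common basis found in [3].

Over a totally ordered alphabet, an *LS-word* (Lyndon–Shirshov word) is a nonempty word that is lexicographically greater than each of its proper cyclic shifts. Its standard bracketing is defined by $[z]=z$ for a letter and $[w]=[[u],[v]]$ otherwise, where $w=uv$ and $v$ is the longest proper LS-suffix of $w$. We use two classical facts; see [7, Chapter 5], where the order is reversed.

* **(L1)** In the free associative algebra, $[w]$ equals $w$ plus a linear combination of lexicographically smaller rearrangements of $w$.
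* **(L2)** Every word is a nondecreasing product of LS-words. Here LS-words are ordered lexicographically, a proper prefix being greater than the whole word.

The next lemma is classical [10]. We prove it by the method of Lalonde and Ram [5].

**Lemma 3.** *Let $X\sqcup Y$ be totally ordered. The elements $[w]$, for $w$ a reduced LS-word, form a basis of $H=(\Bbbk X)^\circ*(\Bbbk Y)^\circ$.*

*Proof.* In $U(H)$, every word equals a reduced rearrangement of itself that is lexicographically no greater. Let $w$ be a reduced word, factored as $w_1\cdots w_r$ by (L2). Each $w_s$ is reduced, and (L1) gives in $U(H)$
$$[w_1]\cdots[w_r]=w+(\text{a combination of smaller reduced rearrangements of }w).$$
By (3), the case $r=1$ shows that the proposed basis is linearly independent. Since a word has finitely many rearrangements, the formula also shows that the nondecreasing products of these elements span $U(H)$.

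Extend them to an ordered basis of $H$. By PBW, any added basis element would lie outside the span of those products. So no element is added. ∎

Let $X$ be a basis of $L$. Let $\mathcal M$ be the set of formal monomials built from $X$ using the bracket and the symbol $R$. Each of them is a bracketing of a word in the *letters* $X\sqcup R(\mathcal M)$. Fix any total order on these letters.

Let $W$ be the smallest subset of $\mathcal M$ that contains $[w]$ for every reduced LS-word $w$ in the alphabet $X\sqcup R(W)$. The set $W$ depends neither on $\lambda$ nor on the bracket of $L$. For an order extending the one used in [3], it is the set $W$ of [3, Example 2].

**Theorem 2 ([3]).** *The monomials of $W$ form a basis of $U_{RB}(L)$ and a basis of $U_{RA}(L)$.*

*Proof.* Let $A$ be either envelope. Let $W_n$ consist of the elements of $W$ with at most $n$ symbols $R$, so that $W_{-1}=\varnothing$.

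*Independence.* Suppose $W_{n-1}$ is linearly independent in $A$. By (2), so is $R(W_{n-1})$. Extend it to a basis $Y$ of $R(A)$, and extend the order to $X\sqcup Y$. By (4),
$$\operatorname{gr}_1A\cong(\Bbbk X)^\circ*(\Bbbk Y)^\circ.$$
By Lemma 3, the elements of $W_n$ have linearly independent classes in this algebra. Hence they are linearly independent in $A$.

*Spanning.* Let $m\in\mathcal M$ have at most $n$ symbols $R$ and be a bracketing of $\ell$ letters. We show that its value lies in the span of $W_n$, by induction on $n$ and then on $\ell$.

Applying the induction hypothesis to the arguments of its letters $R(u)$, we may assume that all letters of $m$ lie in $X\sqcup R(W)$. Now use Lemma 3 with $Y=R(W)$. In the free Lie algebra on $X\sqcup Y$, it expresses $m$ as a combination of two kinds of terms:

* elements of $W$;
* Lie monomials containing a bracket of two letters of the form $[x,x']$ with $x,x'\in X$, or $[Ru,Rv]$.

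Taking the multihomogeneous component, we may assume that every term has the same letters as $m$, counted with multiplicity. The terms of the first kind then lie in $W_n$.

In the terms of the second kind, replace $[x,x']$ by its value in $L$, or $[Ru,Rv]$ by $R\{u,v\}_R$. This preserves the value in $A$ and produces monomials with $\ell-1$ letters and at most $n$ symbols $R$. The induction hypothesis applies to them. ∎

In Section 4 we may now take the linear bijection $A\to B$ that matches the two copies of $W$. The resulting isomorphism $\operatorname{gr}_dU_{RB}(L)\to U_{RA}(L_d)$ sends the class of each monomial of $W$ to the same monomial.

## 6. Complement: the other versions stated in [3]

**Associative and commutative algebras.** Consider associative algebras, or commutative associative algebras, with no unit required. Replace the bracket by the product and $*$ by the coproduct in that variety. Sections 2 and 4 apply word for word.

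Lemma 2 is immediate here. The coproduct is the sum of the alternating tensor products of $L$ and $M$ in the associative case, and $L\oplus M\oplus(L\otimes M)$ in the commutative case. In both cases $F_n$ is the sum of the summands of degree at most $n$. Degrees add under multiplication, except when two factors of degree $1$ from the same algebra are multiplied together, and then the degree drops. So the graded algebra is $L_d*M^\circ$, and Theorem 1 holds in both varieties.

**Nijenhuis operators.** These are the operators on Lie algebras that satisfy (1) with
$$\{a,b\}_R=[Ra,b]+[a,Rb]-R[a,b].$$
We need only check that this is a Lie bracket. It is alternating. On $A[t]$ the map $1+tR$ is injective, and (1) gives
$$[(1+tR)a,(1+tR)b]=(1+tR)\big([a,b]+t\{a,b\}_R\big).$$
So $[\ ,\ ]+t\{\ ,\ \}_R$ is a Lie bracket on $A[t]$. The coefficient of $t^2$ in its Jacobi identity is the Jacobi identity for $\{\ ,\ \}_R$. The proofs of Theorems 1 and 2 now apply unchanged to the Nijenhuis envelope.
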